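# One mistake suffices on every linear order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players stand in a line. Each hears the earlier guesses, sees the later hats, and guesses his own hat. If the line is not well-ordered, a strategy need not determine a play. We prove that for every linear order and every set of colours there is a strategy with a unique play and at most one error. This contains the conjecture of Hegedűs and Kovács for subsets of $\mathbb R$. More generally, for simultaneous rounds indexed by any linear order, we determine exactly when one error suffices. The main tool is an everywhere-defined integral, on an arbitrary linear order, for which Volterra's equation has at most one solution. We also show that the theorem extends to meet-semilattices with a least element, fails for a partial order of width two, and does not follow from the Boolean prime ideal theorem, even for two colours and subsets of $\mathbb R$.

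## 1. Introduction

We work in ZFC, except in Section 6. Let $V$ be a nonempty partially ordered set of players, and let $C$ be a set of at least two colours. Player $v$ hears the guesses of all players $u<v$. He sees all hats except theirs and his own.

A *strategy* gives each player a function from his possible views to $C$. A *play* for a hat colouring $c\in C^V$ is a family of guesses $g\in C^V$ in which everyone follows his function. An *error* is a player $v$ with $g_v\ne c_v$. Following [6], a strategy *guarantees* at most $e$ errors if **every colouring has exactly one play**, and this play has at most $e$ errors. The *optimum* is the least such $e$.

A *timetable* is a partition $V=\bigsqcup_{\ell\in L}V_\ell$ into nonempty *rounds* indexed by a linear order $L$, with $u<v$ when $u$ belongs to an earlier round than $v$. Singleton rounds give the usual line of players.

### Previous results

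One error suffices on $\mathbb N$ (Hardin and Taylor [4]) and on every well-order (Glivický [2]). Shizuma [9] treats rounds indexed by an ordinal, with a single first speaker. In these cases the play is defined by recursion, so uniqueness is automatic.

Hegedűs and Kovács [6] showed that on $[0,1]$ the usual parity strategy can have several plays. They proved that one error suffices on reverse well-ordered subsets of $\mathbb R$. They proved the same for all subsets of $\mathbb R$ under *full visibility*, where everyone sees all the other hats. They conjectured that one error suffices in the original game for every $S\subseteq\mathbb R$ and every colour set.

Their paper also announces a forthcoming, AI-generated proof for all $S\subseteq\mathbb R$. I have not seen that proof and claim no priority for that case. The results below place no restriction on the order type or cardinality, and they allow simultaneous speakers.

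### New results

**Theorem A.** Consider any timetable, and let $q=|C|\ge2$ be finite or infinite.

1. If there is no first round, the optimum is $1$.
2. Suppose the first round has $n<\infty$ players. If $n\ne q$, the optimum is $n-\lfloor n/q\rfloor$, where $\lfloor n/q\rfloor=0$ for infinite $q$. If $n=q$, it is $q-1$ or $q$.
3. If the first round is infinite, finitely many errors can be guaranteed, but no fixed finite number can.

In particular, **one error suffices on every linear order, for every colour set**. In a timetable with at least two rounds, one error suffices if and only if there is no first round or the first round has one player.

Write $e_t$ for the indicator of $\{t\}$, and $1_{<t}$ and $1_{\le t}$ for the indicators of $\{s:s<t\}$ and $\{s:s\le t\}$. A linear functional $Q$ *has weights* $w$ if $Q(e_t)=w_t$ for all $t$. The following theorem replaces transfinite induction along the line.

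**Theorem B.** For every linear order $L$, field $k$ and $w\in k^L$, there is a linear functional $Q:k^L\to k$ with weights $w$ such that the Volterra equation
$$y_t=Q(y1_{<t})\qquad(t\in L)\tag{1}$$
has only the solution $y=0$.

The next theorem concerns partially ordered time.

**Theorem C.**

1. One error suffices on every meet-semilattice with a least element, for every colour set.
2. There is a countable partial order of width two, with a least element, on which one error does not suffice for two colours.
3. Under full visibility, one error suffices on every downward directed partial order. If $|C|\ge3$, directedness is also necessary.

Finally, we examine the use of choice.

**Theorem D.**

1. If ZF is consistent, so is ZF together with the Boolean prime ideal theorem and the failure of the Hegedűs–Kovács conjecture for two colours.
2. Over ZF, the two-colour case of the first assertion of Theorem C(3) is equivalent to the axiom of choice.

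Extending finite summation to a linear functional is the method of [2], where it is credited to Šaroch. An arbitrary extension can allow spurious plays. We build one whose partial sums determine the function being summed. Roughly, on a perfect set we make the sums inside any small piece encode all the values of the function.

## 2. Sums that determine their summands

Fix a field $k$ and a meet-semilattice $X$, for example a linear order. For $K\subseteq X$, we identify $k^K$ with the functions on $X$ that vanish outside $K$.

Let $R$ be the linear span of the functions $1_{\le t}$. It is closed under products, since $1_{\le s}1_{\le t}=1_{\le s\wedge t}$. Let $\mathcal B$ be the family generated from the sets $\{s:s\le t\}$ by finite unions and differences. Then $R$ is also the span of $\{1_B:B\in\mathcal B\}$.

Give $X$ the topology with base $\mathcal B$. It is Hausdorff, the members of $\mathcal B$ are clopen, and the members of $R$ are locally constant.

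A *piece* of $K\subseteq X$ is a nonempty set $K\cap B$ with $B\in\mathcal B$. A piece of a piece of $K$ is a piece of $K$. A set is *crowded* if it is nonempty and has no isolated point, and *perfect* if it is also closed. Pieces of crowded sets are crowded, hence infinite. Let $S(y)$ be the closure of $\operatorname{supp}y=\{t:y_t\ne0\}$. Then $S(y1_B)=S(y)\cap B$ for $B\in\mathcal B$.

The first lemma lets us prescribe the local behaviour of a functional on perfect sets, with no compatibility condition between different sets.

**Lemma 1.** Let $\mathcal U$ be a family of perfect sets such that every perfect set has a piece in $\mathcal U$. For each $K\in\mathcal U$, let
$$\mu_K:R1_K\times k^K\to k$$
be bilinear. Let $w\in k^X$. Then there is a linear functional $Q:k^X\to k$ with weights $w$ and the following property.

Whenever $\operatorname{supp}y$ is crowded, there are $K\in\mathcal U$, $B\in\mathcal B$ and $z\in k^K$ such that $y1_B=z1_B\ne0$ and
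$$Q(y1_A)=\mu_K(1_{A\cap K},z)\qquad\text{for all }A\in\mathcal B\text{ with }A\subseteq B.\tag{2}$$

*Proof.* By Zorn's lemma, choose a maximal $\mathcal K\subseteq\mathcal U$ in which no two distinct members have a common piece. Every perfect set then shares a piece with some member of $\mathcal K$.

Call $x\in k^X$ *admissible* if $S(x)$ is a piece of a member of $\mathcal K$. That member is unique; denote it by $K(x)$. Let $F$ be the space of finitely supported functions. Choose a maximal set $\mathcal X$ of admissible functions for which the sum
$$F+\sum_{x\in\mathcal X}Rx$$
is direct. Define $Q$ on $F$ by the weights, and on each $Rx$ by
$$Q(fx)=\mu_{K(x)}(f1_{S(x)},x)\qquad(f\in R).$$
This is well defined: if $fx=0$, then the locally constant function $f$ vanishes on $S(x)$. Extend $Q$ linearly to $k^X$.

Suppose $\operatorname{supp}y$ is crowded. Then $S(y)$ is perfect, so $y1_{B_0}$ is admissible for some $B_0\in\mathcal B$. By maximality of $\mathcal X$, there is an identity
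$$0\ne fy=u+\sum_{i=1}^n f_ix_i,\qquad f,f_i\in R,\quad u\in F,\quad x_i\in\mathcal X.$$
The support of $fy$ is infinite, so it contains a point outside $\operatorname{supp}u$. Take a neighbourhood $B\in\mathcal B$ of this point on which $u$ vanishes and $f,f_1,\dots,f_n$ are constant. We obtain an identity
$$0\ne y1_B=\sum_{i=1}^n a_ix_i1_B,\qquad a_i\in k.\tag{3}$$
Among all identities of the form (3), with $B$ allowed to vary, choose one with $n$ least. The $x_i$ are then distinct and the $a_i$ are nonzero.

Let $A\in\mathcal B$ with $A\subseteq B$. If $y1_A=0$, then every $x_i1_A$ is zero, because the sum is direct. If $y1_A\ne0$, then every $x_i1_A$ is nonzero, because $n$ is least. Hence
$$S(x_i)\cap B=S(y)\cap B\qquad(1\le i\le n).$$
This set is a piece of every $K(x_i)$, so all the $K(x_i)$ equal one set $K$.

Write $S(x_1)=K\cap B_1$ and replace $B$ by $B\cap B_1$. This preserves (3), and now $S(x_i)\cap B=K\cap B$ for every $i$. Put $z=\sum_i a_ix_i\in k^K$. Then $y1_B=z1_B$, and for $A\subseteq B$ in $\mathcal B$,
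$$Q(y1_A)=\sum_i a_i\,\mu_K(1_{A\cap K},x_i)=\mu_K(1_{A\cap K},z).\qquad\blacksquare$$

**Proposition 2.** On every meet-semilattice $X$ there is a linear functional $\Sigma:k^X\to k$, with all weights $1$, such that
$$\Sigma(y1_{\le t})=0\ \text{ for all }t\in X\quad\Longrightarrow\quad y=0.$$

*Proof.* For a perfect set $K$, let $\lambda(K)$ be the number of its pieces. The pieces $\{s\in K:s\le t\}$, for $t\in K$, are distinct. Thus $\lambda(K)\ge|K|\ge\aleph_0$.

Let $\mathcal U$ consist of the perfect sets $K$ with $\lambda(U)=\lambda(K)$ for every piece $U$ of $K$. Every perfect set has a piece in $\mathcal U$, namely any piece minimizing $\lambda$.

Fix $K\in\mathcal U$ and put $\lambda=\lambda(K)$. Enumerate, in order type $\lambda$, the pairs $(U,v)$ where $U$ is a piece of $K$ and $v\in K$. Recursively choose a piece $A_{U,v}$ of $U$ so that the indicators of all the chosen pieces are linearly independent.

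This is possible for the following reason. Any subset of $K$ whose indicator is spanned by the earlier choices belongs to the Boolean algebra they generate. That algebra has fewer than $\lambda$ members, while $U$ has $\lambda$ pieces.

By independence, there is a bilinear $\mu_K$ with
$$\mu_K(1_{A_{U,v}},z)=z_v\qquad\text{for all }U,v,z.$$
Let $\Sigma$ be given by Lemma 1, with all weights $1$.

Suppose $y\ne0$ and $\Sigma(y1_{\le t})=0$ for all $t$. Then $\Sigma(y1_A)=0$ for all $A\in\mathcal B$. If some such $A$ met $\operatorname{supp}y$ in a single point $t$, we would get $y_t=0$. So the support is crowded.

Take $K,B,z$ from Lemma 1, and let $U=K\cap B$. Each $A_{U,v}$ has the form $K\cap A$ with $A\in\mathcal B$ and $A\subseteq B$. Thus (2) gives $z_v=0$ for every $v\in K$, contradicting $z\ne0$. ∎

Proposition 2 is all the algebra needed when players speak one at a time. Simultaneous rounds require Theorem B.

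## 3. Proof of Theorem B

Call a linear functional *good* if (1) has only the zero solution. Call a linear order *good* if it has a good functional for every choice of weights. Well-orders are good, by considering the least point of the support of a solution. We treat dense orders, ordered sums and reverse well-orders in turn.

**Lemma 3.** Dense linear orders are good.

*Proof.* Apply Section 2 with $X=L$. Every member of $\mathcal B$ is a finite union of *basic intervals* $(s,t]$ and $(-\infty,t]$.

Let $\mathcal U$ consist of the perfect sets $K$ all of whose pieces have cardinality $|K|$. Every perfect set has a piece in $\mathcal U$, namely any piece of least cardinality.

For each $K\in\mathcal U$ there is a map $\pi:K\to K\sqcup\{*\}$ that is surjective on every piece. Indeed, every piece contains a set $K\cap(a,b]$ with $a<b$ in $K$. There are $|K|$ such sets, each of size $|K|$. A recursion of length $|K|$ therefore supplies a fresh point for each such set and each required value.

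Put $z_*=0$ for $z\in k^K$. The functions $1_K1_{\le t}$, for $t\in K$, are linearly independent. So we can choose a bilinear $\mu_K$ with
$$\mu_K(1_K1_{\le t},z)=(1+w_t)z_t+z_{\pi(t)}\qquad(t\in K).$$
Take $Q$ from Lemma 1, and suppose $y\ne0$ solves (1).

Suppose first that a basic interval $J$ meets $\operatorname{supp}y$ in just one point $u$. If $J=(-\infty,t]$, then $y1_{<u}=0$, so $y_u=0$. If $J=(s,t]$, choose $s<v<u$. Then $y$ vanishes on $[v,u)$, so
$$y_u=Q(y1_{<u})=Q(y1_{<v})=y_v=0.$$
Both cases are impossible, so the support is crowded.

Take $K,B,z$ from Lemma 1, and a basic interval $J\subseteq B$ that meets $K$. Equation (1) gives $Q(y1_{\le t})=(1+w_t)y_t$. For $s<t$ in $K\cap J$, equation (2) with $A=(s,t]$ therefore reads
$$(1+w_t)y_t-(1+w_s)y_s=(1+w_t)z_t-(1+w_s)z_s+z_{\pi(t)}-z_{\pi(s)}.$$
Since $y=z$ on $J$, we get $z_{\pi(t)}=z_{\pi(s)}$. But $\pi$ maps $K\cap J$ onto $K\sqcup\{*\}$. Hence $z=0$, a contradiction. ∎

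We will use the following observation twice.

**Gluing.** Let $X=\bigsqcup_{i\in I}X_i$ be a partition of a set. Let $Q_i$ be a linear functional on $k^{X_i}$, and let $0\ne h_i\in k^{X_i}$. Suppose $Q':k^I\to k$ has weights $Q_i(h_i)$. Then there is a linear functional $Q$ on $k^X$ that extends every $Q_i$ and satisfies
$$Q\Big(\sum_i b_ih_i\Big)=Q'(b)\qquad(b\in k^I),\tag{4}$$
where the sum is pointwise. Indeed, $\sum_i b_ih_i$ lies in $\bigoplus_i k^{X_i}$ only when $b$ has finite support, and then the two prescriptions agree.

A *profile* of a functional $Q$ on a nonempty linear order is a function $h\ne0$ such that, for all $y$ and all $b\in k$,
$$y_t=b+Q(y1_{<t})\ \text{ for all }t\tag{5}$$
implies $y=bh$. Its *mass* is $Q(h)$.

A functional with a profile is good. Conversely, every good functional has a profile. If (5) has a solution for $b=1$, take that solution. Otherwise (5) forces $b=0$ and $y=0$, and any $h\ne0$ will do.

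**Lemma 4.** Let $L=\sum_{i\in I}L_i$ be an ordered sum of nonempty orders. Suppose $Q_i$ has weights $w|_{L_i}$ and profile $h_i$. If $I$ has a good functional $Q'$ with weights $Q_i(h_i)$, then $L$ has a good functional with weights $w$. In particular, a sum of good orders over a good order is good.

*Proof.* Obtain $Q$ by gluing, and let $y$ solve (1). Let $b_i$ be the value of $Q$ on the restriction of $y$ to $\bigcup_{j<i}L_j$. Then $y|_{L_i}$ solves (5) for $Q_i$ and $b_i$, so $y|_{L_i}=b_ih_i$. By (4), $b_i=Q'(b1_{<i})$ for every $i$. Hence $b=0$ and $y=0$. ∎

**Lemma 5.** Reverse well-orders are good.

*Proof.* First, every linear order has a good functional for any weights in $\{0,-1\}$. Let $L'=\{t:w_t=-1\}$ and put $Q(y)=-\Sigma(y|_{L'})$, with $\Sigma$ from Proposition 2 for $L'$. A solution of (1) satisfies $\Sigma((y1_{\le t})|_{L'})=0$ for all $t\in L'$. It therefore vanishes on $L'$, and then everywhere by (1).

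Next consider $\omega^*$, written as $\cdots\prec2\prec1\prec0$, with arbitrary weights. We find a functional with a profile of mass $0$ or $-1$. Equation (5) implies
$$y_n=(1+w_{n+1})y_{n+1}\quad(n\ge0),\qquad b=(1+w_0)y_0-Q(y).$$
Let $N$ be the solution space of the recurrence. Since $y_n$ determines $y_0,\dots,y_n$, we have $\dim N\le1$. Every nonzero member of $N$ has infinite support.

- If $N=0$, take any $Q$ with the given weights. Any nonzero $h\in\ker Q$ is a profile, of mass $0$.
- Otherwise let $h$ span $N$, scaled so that $(1+w_0)h_0\in\{0,1\}$. Since $h$ has infinite support, we can choose $Q$ with the given weights and $Q(h)=(1+w_0)h_0-1$. A solution $y=ah$ of (5) then has $b=a$. So $h$ is a profile, of mass $0$ or $-1$.

By these two observations and Lemma 4, every ordered sum of copies of $\omega^*$ is good. A reverse well-order is a finite order followed by such a sum, where either part may be empty. Lemma 4 finishes the proof. ∎

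We now use Hausdorff's structure theorem ([5]; see also [8]). It says that every nonempty linear order is a sum of scattered orders over a dense order or a singleton. It also says that the nonempty scattered orders are generated from singletons by sums over well-orders and reverse well-orders. Lemmas 3–5 thus show that every linear order is good. This proves Theorem B. ∎

## 4. Proof of Theorem A

Identify $C$ with the additive group of a finite product of fields. For finite $C$, use the prime factorization of $|C|$. For infinite $C$, use one field of cardinality $|C|$.

### 4.1. Decoding from a checksum

A *checksum* on a partial order $U$ is an additive map $P:C^U\to C$ that extends finite summation and satisfies
$$P(x1_{\le u})=0\ \text{ for all }u\in U\quad\Longrightarrow\quad x=0.$$
In a timetable, $1_{\le u}$ is the indicator of $u$ together with all earlier rounds.

**Lemma 6.** Every timetable has a checksum.

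*Proof.* Working coordinatewise, we may assume that $C$ is a field $k$. On each round $V_\ell$, choose a linear functional $P_\ell$ with all weights $1$. Take $Q$ from Theorem B with weights $w_\ell=-P_\ell(1_{V_\ell})$. Gluing gives a functional $P$ that extends all the $P_\ell$ and satisfies
$$P\Big(\sum_\ell y_\ell1_{V_\ell}\Big)=-Q(y).$$
Suppose $P(x1_{\le u})=0$ for all $u$. Then $x_u=-P(x1_{<u})$ depends only on the round of $u$. Write $x=\sum_\ell y_\ell1_{V_\ell}$. Then $y$ solves (1), so $x=0$. ∎

Given a checksum $P$ on $U$, the *checksum rule with target $\sigma$* is as follows. Player $u$ forms a colouring of $U$ from the guesses he hears and the hats he sees. He fills in his own entry in the unique way that makes the checksum $\sigma$, and guesses that entry.

Suppose $\sigma=P(c)$, and put $x=g-c$. The colouring completed by the guess $g_u$ is $c+x1_{\le u}$. So $u$ follows the rule exactly when $P(x1_{\le u})=0$. Consequently:

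> **(∗)** With the correct target, all players of $U$ follow the checksum rule if and only if all of them guess correctly.

### 4.2. No first round

We adapt the signalling idea of [6]. Fix $\varepsilon\in C\setminus\{0\}$, and define
$$\operatorname{code}(\sigma)=\begin{cases}(\sigma,0)&\text{if }\sigma\ne0,\\(0,\varepsilon)&\text{if }\sigma=0.\end{cases}$$
Exactly one entry of the code is nonzero, and its first entry is $\sigma$.

Recursively choose players $b_\alpha<a_\alpha$, both earlier than all previously chosen players, for as long as possible. As there is no first round, the process stops at a limit ordinal $\kappa$. The sets
$$U_\alpha=\{v:v>a_\alpha\}\qquad(\alpha<\kappa)$$
increase with $\alpha$ and cover $V$. The players $a_\alpha$ and $b_\alpha$ see all of $U_\alpha$, and they belong to $U_\beta$ exactly when $\beta>\alpha$. Fix a checksum $P_\alpha$ on each $U_\alpha$.

Write $x\sim x'$ if two colourings agree outside some $U_\alpha$. Choose a representative of each equivalence class. A player in $U_\alpha$ hears everyone outside $U_\alpha$. Thus every player can compute the representative $r$ of the *guess sequence* $g$.

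Say that there is a *signal at $\alpha$* if $g$ differs from $r$ at $a_\alpha$ or $b_\alpha$. Call $\alpha$ *active* if, for every $\beta<\alpha$, the colouring $c$ differs from $r$ somewhere in $U_\alpha\setminus U_\beta$. The players $a_\alpha$ and $b_\alpha$ can tell whether $\alpha$ is active.

Player $v$ uses the first applicable rule.

1. If there is a largest $\alpha$ such that $v\in U_\alpha$ and there is a signal at $\alpha$, use the checksum rule for $P_\alpha$ with target $g_{a_\alpha}-r_{a_\alpha}$.
2. If $v\in\{a_\alpha,b_\alpha\}$ and $\alpha$ is active, say the corresponding entry of
$$(r_{a_\alpha},r_{b_\alpha})+\operatorname{code}\big(P_\alpha(c|_{U_\alpha})\big).$$
3. Say $r_v$.

We need two facts about active indices.

- If $c\not\sim r$, they are unbounded in $\kappa$. Indeed, whenever $c_v\ne r_v$, the least $\alpha$ with $v\in U_\alpha$ is active.
- If $c\sim r$, there is a largest active index. It is the least $\delta$ such that $c=r$ outside $U_\delta$.

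**Existence.** Let $r$ represent $c$, and let $\delta$ be the largest active index. Obtain $g$ from $c$ by adding $\operatorname{code}(P_\delta(c|_{U_\delta}))$ at $(a_\delta,b_\delta)$. Then $g\sim r$, and its largest signal is at $\delta$.

Players in $U_\delta$ follow rule 1, by (∗). The players $a_\delta,b_\delta$ follow rule 2, and everyone else follows rule 3. So $g$ is a play, and it has exactly one error.

**Uniqueness.** Let $g$ be any play, with representative $r$. If there is no signal at an index greater than $\alpha$, then rule 1 does not apply to $a_\alpha$ or $b_\alpha$. In that case,
$$\text{there is a signal at }\alpha\iff\alpha\text{ is active}.\tag{6}$$
Since $g\sim r$, the signals are bounded in $\kappa$. By (6), so are the active indices. Thus $r$ also represents $c$, and there is a largest active index $\delta$.

We claim that there is no signal above $\delta$. If there is a largest signal, its index is active by (6), and so is at most $\delta$. If there is no largest signal, rule 1 applies to nobody, and every signal is at an active index. This proves the claim.

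It follows that $a_\delta$ and $b_\delta$ use rule 2. All other players outside $U_\delta$ say $r_v=c_v$. All players in $U_\delta$ use the checksum rule for $P_\delta$ with the correct target, so they are correct by (∗). Hence $g$ is the play constructed above.

Zero errors cannot be guaranteed. If all plays were error-free, changing one player's hat would not change his view, so he would err on one of the two colourings. This proves A(1).

### 4.3. A first round

Fix a checksum on the later players. The first round sees its value $\sigma$. By (∗), all later players will be correct, and the play unique, provided the first round's guesses reveal $\sigma$.

If the first round is infinite, one member announces $\sigma$. The others use the Gabay–O'Connor strategy [4]: they guess according to a fixed representative of the hat colouring modulo finite changes. This gives finitely many errors.

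Suppose the first round has $n<\infty$ members. Having one of them announce $\sigma$ gives at most $n$ errors. This is the required upper bound when $q\ge n$.

For $q<n$, relabel the colours as $\mathbb Z/q\mathbb Z$ for use in the first round. A group of $q$ players can ensure exactly one correct guess: its $i$th member assumes that the group's hats sum to $i$ (see [1]). If $q\nmid n$, form $\lfloor n/q\rfloor$ groups and let a leftover player announce $\sigma$.

If $q\mid n$, there are at least two groups, and two groups can transmit $\sigma$ at no cost. Let their hats be $u_i$ and $v_i$, for $i\in\mathbb Z/q\mathbb Z$. Put $s=v_0+\sum_i u_i$ and $t=u_0+\sum_i v_i$. They guess
$$\hat u_i=u_i-s+i+\sigma,\qquad \hat v_i=v_i-t+i.$$
No guess depends on the speaker's own hat. Exactly one guess in each group is correct, and
$$\hat u_0+\hat v_0+\sum_i(\hat u_i+\hat v_i)=\sigma.$$
This proves all the upper bounds.

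The lower bounds follow by the standard averaging argument. Give $n$ first-round players independent uniform hats from a finite set of $q'$ colours, and fix all other hats. Each of them is correct with probability at most $1/q'$. So some colouring produces at least $n-\lfloor n/q'\rfloor$ errors. Take $q'=q$ if $q$ is finite, and $q'>n$ otherwise. This proves A(2) and A(3).

For the last assertion of Theorem A, it remains to rule out one error when $n=q=2$ and there is a later player $t$. Suppose a strategy achieves this. Let $a,b$ be the first speakers, and fix all hats except theirs.

On average $a$ and $b$ make one error between them, so they always make exactly one, and everyone else is correct. Writing $g_a=f(c_b)$ and $g_b=f'(c_a)$, we have
$$f(c_b)+c_a+f'(c_a)+c_b=1\pmod 2.$$
Thus $f$ and $f'$ are translations, and some choice of $c_a,c_b$ gives $g_a=g_b=0$. Make such a choice for each value of $c_t$, keeping the remaining hats fixed. Player $t$ has the same view in the two plays and must be correct in both, a contradiction. ∎

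## 5. Proof of Theorem C

**(1)** Let $o$ be the least element. Apply Proposition 2 to each field factor of $C$, and restrict to functions vanishing at $o$. This gives a checksum on $V\setminus\{o\}$. Player $o$ announces its value, and (∗) applies.

**(2)** We first record an observation.

> **(†)** If $V$ has a least element $o$ and a strategy guarantees at most one error, then everyone except $o$ is always correct.

Indeed, nobody sees $c_o$. We can therefore change it so that $o$ errs, without changing the play.

Let $V=\{o\}\cup\mathbb N$, with $o$ least and with $m\prec n$ exactly when $m\ge n+2$. This order has width two. Suppose one error can be guaranteed with $C=\mathbb F_2$. Let $P(c)$ be the guess of $o$, for $c\in\mathbb F_2^{\mathbb N}$.

By (†), flipping any one hat flips $P$, since otherwise its wearer could not distinguish the two colourings. So every view of player $n$ has a unique completion whose $P$-value is $g_o$. The view occurs in the play for that completion, and hence $n$ must guess according to it.

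It follows that $g\in\mathbb F_2^{\mathbb N}$, together with $g_o=P(c)$, is a play for $c$ exactly when
$$P(g)+\sum_{j\le n+1,\ j\ne n}(g_j+c_j)=P(c)\qquad\text{for all }n.\tag{7}$$

Let $Z$ be the four-element space of sequences with $z_{n+2}=z_{n+1}+z_n$. By induction on $n$, every $z\in Z$ satisfies
$$\sum_{j\le n+1,\ j\ne n}z_j=z_1.$$
By the pigeonhole principle, there are distinct $g,c\in Z$ with $P(g)+g_1=P(c)+c_1$. They satisfy (7), contradicting (†).

**(3)** Let $V$ be downward directed, so any two players have a common lower bound. For a colouring $c$, let $r$ be its chosen representative modulo finite changes. Under full visibility, every player knows $r$. If there is a least player $o$, he announces $\sum_{v\ne o}(c_v-r_v)$, and everyone else deduces his own hat.

Otherwise every finite set has infinitely many strict lower bounds. By recursion on $|D|$, choose for each finite $D\subseteq V$ two distinct strict lower bounds $a_D,b_D$ of $D$. Choose them different from all $a_E,b_E$ with $E\subsetneq D$.

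Given $c$, let $D=\operatorname{supp}(c-r)$ and $\sigma=\sum_v(c_v-r_v)$. Obtain $G(c)$ from $c$ by adding $\operatorname{code}(\sigma)$ at $(a_D,b_D)$. If $c$ and $c'$ differ in exactly one place, then
$$G(c)-c\ne G(c')-c'.\tag{8}$$
This is because either their sets $D$ agree and their sums differ, or one of the sets properly contains the other.

Player $t$ can recognize the errors he hears. He considers the colourings $c'$ that agree with the hats he sees, and acts as follows.

- If he hears no error, he takes the $c'$ with $c'_t=r_t$ and says $G(c')_t$.
- If he hears exactly one error, and its position and value match $G(c')-c'$ for some $c'$, he says $c'_t$. By (8), this $c'$ is unique.
- In all other cases he says $r_t$.

Then $G(c)$ is a play. Players who hear its one error identify $c$, and all other players lie outside $D$.

In any play, someone who hears two errors can himself err only if he belongs to the finite set $D$. So no play has an infinite descending sequence of errors. Two distinct plays for $c$ would therefore have a minimal point of disagreement. That player would have the same view in both, which is impossible.

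Conversely, suppose $|C|\ge3$ and $s,t$ have no common lower bound. Consider any strategy with unique plays. Give $s$ and $t$ independent uniform hats from three colours, and fix the rest. For each value of $c_t$, at most one value of $c_s$ leaves all players $v\le s$ correct, since two such values would give $s$ the same view.

So an error occurs at or below $s$ with probability at least $2/3$. The same holds for $t$. Some colouring has both, and hence has two errors. ∎

## 6. Proof of Theorem D

**(1)** Work in ZF. Suppose one error can be guaranteed for two colours on a line $\{o\}+A$, with $o$ first. For $t\in A$, let $f(t)$ be the guess of $o$ when the colouring of $A$ is $1_{\le t}$.

We claim that $f$ is not constant on any interval $[s,u]$ of $A$ with $s<u$. Suppose it is. Take the hats $1_{\le s}$, the first guess $f(s)$, and the remaining guesses $1_{\le u}$. For $t\in A$, let $t'$ be the median of $s,t,u$. By (†), player $t$ has exactly the view, and makes exactly the guess, that he has in the play for $1_{\le t'}$. So these guesses form a play. Player $u$ errs in it, contradicting (†).

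Now take the basic Cohen model, which satisfies the Boolean prime ideal theorem (Halpern and Lévy [3]). It is the symmetric extension, with finite supports, obtained by adding Cohen reals $a_n\in2^\omega$ and permuting their indices. Let $A=\{a_n:n\in\omega\}$, ordered lexicographically.

Every $f:A\to2$ in this model is constant on an infinite convex subset of $A$. We recall the standard argument. Let the finite set $E\subseteq\omega$ support a name for $f$, and fix $n\notin E$. Some condition $p$ in the generic filter decides $f(a_n)$. By symmetry, we may take $p$ to involve only the indices in $E\cup\{n\}$.

Suppose $m\notin E$ and $a_m$ extends the $n$th coordinate of $p$. The transposition $(n\ m)$ sends $p$ to another condition in the generic filter, so $f(a_m)=f(a_n)$. Hence $f$ is constant on $A\cap N$ for a sufficiently small cylinder $N$ around $a_n$. This set is convex in $A$, and it is infinite by genericity.

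Identify $2^\omega$ with the middle-thirds Cantor set. By the claim, the conjecture fails in this model for $S=\{-1\}\cup A$ and two colours.

**(2)** Theorem C(3) gives one direction. For the other, let $(A_i)_{i\in I}$ be a family of nonempty sets. Take as players the finite subsets $F$ of $\bigcup_iA_i$, ordered by reverse inclusion. For each $i$, add three new incomparable players, lying above exactly those $F$ that meet $A_i$. This partial order is downward directed.

Fix a two-colour, full-visibility strategy that guarantees at most one error. For each $i$, consider the eight colourings that vanish outside its three new players.

In at least one of them, a player below that triple errs. Otherwise the triple always hears only zeros, and so makes $3/2$ errors on average, which is too many. Take the lexicographically first such colouring. Its unique erring player is a finite set $F_i$ that meets $A_i$.

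Thus $i\mapsto F_i\cap A_i$ selects a nonempty finite subset of every $A_i$. This is the axiom of multiple choice, which is equivalent to the axiom of choice in ZF [7, Theorem 9.1]. ∎
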